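\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A dimension--free $L^1$ Jackson inequality\\ for Gaussian and product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Jackson's approximation theorem in $L^1$, with an absolute constant, on Gaussian spaces and on arbitrary products of probability spaces. The distance from a function to the polynomials of degree at most $d$ is at most three times its mean variation under a noise of rate $4/(d+1)$. Earlier dimension--free bounds lose a logarithmic factor. We first write a smoothed indicator function as a superposition of products of two square integrable functions. An integral representation of generalized Wick products, which we extend from Gaussian to product measures, then provides the geometric decay needed to truncate the factors. It follows that degree $49S^2/\eps^2$ suffices to approximate a set of Gaussian surface area $S$ within $\eps$, and that degree $O(1/\eps^2)$ suffices for a half--space under any product distribution. Both orders are optimal.
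\end{abstract}

\section{Introduction}

Jackson's theorem \cite{Jac} bounds the distance from a periodic function to the trigonometric polynomials of degree $d$ by its modulus of continuity at scale $1/d$. Freud \cite{Fr} found the counterpart for the standard Gaussian measure on the real line: for $1\leq p<\infty$ and $d\geq1$,
\begin{equation}\label{freud}
\inf_{\deg Q\leq d}\|f-Q\|_p\leq\frac{C_p}{\sqrt d}\,\|f'\|_p .
\end{equation}
On $\R^n$ one would like a constant that does not depend on $n$. For $p=2$ this follows from Parseval's identity. For $1<p<\infty$, Eskenazis and Ivanisvili \cite{EI} showed that the problem is equivalent to a Gaussian version of a question of Mendel and Naor \cite{MN} about functions with no low frequencies. The companion Bernstein--Markov inequality was recently obtained in dimension--free form by Kosov \cite{Kos} for even $p$, and by Chen, Chewi, Lu and Zhang \cite{CCLZ} for $p\geq2$. These works give no dimension--free Jackson inequality at $p=1$, where the Riesz transforms are unbounded and the Ornstein--Uhlenbeck semigroup is not holomorphic.

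The exponent $p=1$ is the one that matters in learning theory. A class of sets whose indicators are close in $L^1$ to polynomials of degree $d$ can be learned agnostically in time $n^{O(d)}$ \cite{KKMS}. For Gaussian data, no statistical query algorithm does essentially better \cite{DKPZ}. Let $\mu$ be a Gaussian or a product measure, let $X$ have law $\mu$, and let $X_t$ be obtained from $X$ by a noise of rate $t$ (see Section 2). Put
\[
\cE_d(f):=\inf_{\deg Q\leq d}\|f-Q\|_1,\qquad \omega(f,t):=\E|f(X)-f(X_t)| .
\]
For an indicator function, $\omega$ is the noise sensitivity, and the $L^2$ theory gives $\cE_d(f)\leq C\,\omega(f,1/d)^{1/2}$. This is the source of the degree bound $O(S^2/\eps^4)$ of Klivans, O'Donnell and Servedio \cite{KOS} for sets of Gaussian surface area $S$. It is also the source of the bound $O(1/\eps^4)$ of Blais, O'Donnell and Wimmer \cite{BOW} for half--spaces under product distributions.

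Feldman, Kothari and Vondr\'ak \cite{FKV} improved on this by smoothing $f$ before truncating its expansion. Their argument gives
\begin{equation}\label{fkv}
\cE_d(f)\leq\omega(f,t)+e^{-(d+1)t}\|f\|_2,\qquad t>0 .
\end{equation}
They deduced the degree bound $O(\eps^{-2}\log(1/\eps))$ for half--spaces on the discrete cube. Pesenti, Slot and Wiedmer \cite{PSW} used the same construction to obtain $O(S^2\eps^{-2}\log(1/\eps))$ in Gaussian space. To our knowledge these are the best general bounds available. They exceed the lower bounds of \cite{DKPZ} by a logarithm. Moreover, because of the term $\|f\|_2$, (\ref{fkv}) does not yield an inequality of the form (\ref{freud}) for $p=1$.

Our aim is to close this gap. We show that
\begin{equation}\label{aim}
\cE_d(f)\leq3\,\omega\Big(f,\frac4{d+1}\Big)
\end{equation}
for every integrable $f$, in every dimension, for the Gaussian measure and for every product measure.

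The tool comes from the work of Da Pelo, Lanconelli and Stan \cite{DLS} on the products
\[
\varphi\diamond_\tau\psi:=\tau^{-N/2}\big(\tau^{N/2}\varphi\cdot\tau^{N/2}\psi\big),
\]
where $N$ is the number operator. Although $\tau^{-N/2}$ is unbounded for $\tau<1$, they represent such a product of smoothed functions as a Gaussian average, and they use this to prove a H\"older--Young inequality. We read their formula in the opposite direction: it says that a product of two smoothed functions is itself the smoothing of a function that can be estimated point--wise. Hence such a product has a geometrically convergent chaos expansion. We write $f$, up to a small error, as an integral of products of two functions with this kind of expansion, and we truncate the two factors separately in $L^2$.

Section 2 fixes the notation. Section 3 defines the generalized Wick products and collects the spectral estimates that we need. Section 4 contains the integral representation, first for Gaussian and then for product measures. In Section 5 we prove (\ref{aim}), derive its consequences, and show that they are sharp.

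\section{Background}

All functions are real valued. We work in two settings.

\medskip
\noindent{\bf (G)} Here $\Omega=\R^n$ and $\mu$ is the standard Gaussian measure. We denote by $\cP_d$ the polynomials of degree at most $d$, and by $\mathcal G_k$ the span of the Hermite polynomials of total degree $k$. For $0<c<1$ and $x\in\Omega$, let $\nu_x^c$ be the law of $cx+\sqrt{1-c^2}\,Y$, where $Y$ has law $\mu$.

\medskip
\noindent{\bf (P)} Here $(\Omega,\mu)=\prod_{i=1}^n(\Omega_i,\mu_i)$ is a product of probability spaces. We denote by $\cP_d$ the finite sums of integrable functions, each depending on at most $d$ coordinates. On the cube $\{-1,1\}^n$ these are the usual polynomials of degree at most $d$. If $E_i$ denotes integration in the $i$--th variable, $\mathcal G_k$ is the sum of the ranges in $L^2(\mu)$ of the projections $\prod_{i\in J}(I-E_i)\prod_{i\notin J}E_i$ with $|J|=k$. We put
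\[
\nu_x^c:=\bigotimes_{i=1}^n\big(c\,\delta_{x_i}+(1-c)\mu_i\big).
\]

In both settings $L^2(\mu)$ is the orthogonal sum of the spaces $\mathcal G_k$, $k\geq0$ (see \cite{OD}). The {\em number operator} $N$ acts on $\mathcal G_k$ as multiplication by $k$. The {\em second quantization operator} is $\Gamma(c):=c^N$. For $0<c<1$ it is a symmetric Markov operator:
\begin{equation}\label{markov}
\Gamma(c)\varphi(x)=\int_\Omega\varphi\,d\nu_x^c .
\end{equation}
We denote by $(X,X_t)$ a pair such that $X$ has law $\mu$ and, given $X=x$, the vector $X_t$ has law $\nu_x^c$ with $c=e^{-t}$. Thus in (P) each coordinate is resampled with probability $1-e^{-t}$.

The quantity $\cE_d(f)$ is the distance in $L^1(\mu)$ from $f$ to $\cP_d$. Both $\cE_d$ and $\omega(\cdot,t)$ are continuous seminorms on $L^1(\mu)$, and both vanish on constants.

Let $\Pi_m$ be the orthogonal projection onto $\mathcal G_0\oplus\cdots\oplus\mathcal G_m$. We shall use the two elementary facts
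\begin{equation}\label{tail}
\|(I-\Pi_m)\Gamma(c)\varphi\|_2\leq c^{m+1}\|\varphi\|_2,\qquad
\Pi_m\varphi\cdot\Pi_m\psi\in\cP_{2m},
\end{equation}
valid for $\varphi,\psi\in L^2(\mu)$ and $0<c<1$.

For the lower bounds only, we need the following consequence of hypercontractivity. In (G), and on the cube with the uniform measure, $\|Q\|_4\leq3^{d/2}\|Q\|_2$ for all $Q\in\cP_d$ \cite{OD}. Since $\|Q\|_2\leq\|Q\|_1^{1/3}\|Q\|_4^{2/3}$, we get
\begin{equation}\label{hyper}
\|Q\|_2\leq3^d\|Q\|_1,\qquad Q\in\cP_d .
\end{equation}

\section{Generalized Wick products and moduli of continuity}

In this section and the next, the spaces $\Omega_i$ of setting (P) are finite and all their points have positive mass.

For $0<\tau<1$ the operator $\Gamma(\sqrt\tau)$ is injective on $L^2(\mu)$. Following \cite{DLS}, we define the {\em $\tau$--Wick product} of two bounded functions by
\[
\varphi\diamond_\tau\psi:=\Gamma(1/\sqrt\tau)\big[\Gamma(\sqrt\tau)\varphi\cdot\Gamma(\sqrt\tau)\psi\big],
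\]
whenever the expression in brackets belongs to the range of $\Gamma(\sqrt\tau)$. In (P) this is always the case, because $L^2(\mu)$ is finite dimensional. We need only one combination of the parameters. For $0<c<1$, let
\[
B_c(\varphi,\psi):=\Gamma(c)\varphi\diamond_{c^2}\Gamma(c)\psi .
\]
Thus $B_c(\varphi,\psi)$ is characterized by the identity
\begin{equation}\label{char}
\Gamma(c)B_c(\varphi,\psi)=\Gamma(c^2)\varphi\cdot\Gamma(c^2)\psi .
\end{equation}

For functions with two values, the modulus $\omega$ can be read from the chaos expansion.

\begin{lemma}\label{spectral}
Let $f:\Omega\to\{-1,1\}$ be measurable, $u_t:=\Gamma(e^{-t})f$ and $\omega(t):=\omega(f,t)$. Then
\begin{equation}\label{omega}
\omega(t)=1-\int_\Omega fu_t\,d\mu .
\end{equation}
The function $\omega(t)$ is non--decreasing and $\omega(t)/t$ is non--increasing. For all $t>0$ and $m\geq0$,
\begin{equation}\label{best}
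\|Nu_t\|_2\leq\frac{\sqrt{\omega(t)}}{2t},\qquad
\|(I-\Pi_m)Nu_t\|_2\leq e^{-(m+1)t/2}\,\frac{\sqrt{\omega(t)}}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Formula (\ref{omega}) holds because $|f(x)-f(y)|=1-f(x)f(y)$. Let $w_k$ be the squared norm of the component of $f$ in $\mathcal G_k$. Since $\sum_kw_k=1$,
\[
\omega(t)=\sum_{k\geq1}(1-e^{-kt})w_k,
\]
which gives the two monotonicity statements. Next, $s\leq2\sinh(s/2)$ for $s\geq0$, and so
\[
s^2e^{-2s}\leq se^{-3s/2}(1-e^{-s}).
\]
We have $se^{-3s/2}\leq2/(3e)\leq1/4$. We also have $se^{-3s/2}\leq e^{-s}$, because $se^{-s/2}\leq2/e$. Take $s=kt$, multiply by $w_k/t^2$ and sum. The first bound, summed over all $k$, gives the first inequality in (\ref{best}). The second bound, summed over $k\geq m+1$, gives the other one.
\end{proof}

\section{An integral representation of the generalized Wick product}

In the Gaussian setting we use the representation of \cite[Lemma 4.1]{DLS}, with $C=D=cI$ and $T=c^2I$ in the notation of that paper. It is stated there for combinations of exponential functions, so we verify it directly for bounded ones.

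\begin{lemma}\label{gaussrep}
In setting {\rm (G)}, let $0<c<1$. Let $Y$ and $Y'$ be jointly Gaussian vectors, each with law $\mu$, such that $\E[Y_iY'_j]=-c^2\delta_{ij}$. Then $B_c(\varphi,\psi)$ exists for all bounded measurable $\varphi$ and $\psi$, and
\begin{equation}\label{rep}
B_c(\varphi,\psi)(x)=\E\Big[\varphi\big(cx+\sqrt{1-c^2}\,Y\big)\,\psi\big(cx+\sqrt{1-c^2}\,Y'\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Call $b(x)$ the right--hand side of (\ref{rep}). Let $Z$ have law $\mu$ and be independent of $(Y,Y')$. By (\ref{markov}),
\[
\Gamma(c)b(x)=\E\big[\varphi(c^2x+U)\,\psi(c^2x+U')\big],
\]
where $U:=\sqrt{1-c^2}\,(cZ+Y)$ and $U':=\sqrt{1-c^2}\,(cZ+Y')$. These vectors are jointly Gaussian, and each has covariance $(1-c^4)I$. Their cross--covariance is $(1-c^2)(c^2-c^2)I=0$, so they are independent. The expectation therefore equals $\Gamma(c^2)\varphi(x)\cdot\Gamma(c^2)\psi(x)$, which is (\ref{char}).
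\end{proof}

For product measures, the kernel that represents $B_c$ is in general no longer positive. It still defines a contraction on $L^2(\nu_x^c)$, and this is all we need.

\begin{lemma}\label{prodrep}
In setting {\rm (P)}, let $0<c<1$ and $x\in\Omega$. There is an operator $M_x$ on $L^2(\nu_x^c)$, of norm at most $1$, such that for all $\varphi$ and $\psi$,
\begin{equation}\label{rep2}
B_c(\varphi,\psi)(x)=\int_\Omega\varphi\cdot M_x\psi\,d\nu_x^c .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $n=1$, and write $\nu:=\nu_x^c$. Let $\varphi=\alpha+\varphi_0$ and $\psi=\beta+\psi_0$, where $\alpha,\beta$ are constants and $\varphi_0,\psi_0$ have mean zero under $\mu$. Then
\[
\Gamma(c^2)\varphi\cdot\Gamma(c^2)\psi=\alpha\beta+c^2(\alpha\psi_0+\beta\varphi_0)+c^4\varphi_0\psi_0 .
\]
Applying $\Gamma(1/c)=E_1+c^{-1}(I-E_1)$, we obtain
\[
B_c(\varphi,\psi)=\alpha\beta+c(\alpha\psi_0+\beta\varphi_0)+c^3\varphi_0\psi_0-c^3(1-c)\int\varphi_0\psi_0\,d\mu .
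\]
Since $\int\varphi\,d\nu=\alpha+c\varphi_0(x)$, and likewise for $\psi$, this reads
\[
B_c(\varphi,\psi)(x)=\int\varphi\,d\nu\int\psi\,d\nu-K(\varphi,\psi),
\]
where
\[
K(\varphi,\psi):=(1-c)\Big[c^2\varphi_0(x)\psi_0(x)+c^3\int\varphi_0\psi_0\,d\mu\Big].
\]
On the other hand,
\[
{\rm Var}_\nu(\varphi)=(1-c)\Big[c\,\varphi_0(x)^2+\int\varphi_0^2\,d\mu\Big].
\]
So the symmetric bilinear form $K$ satisfies $0\leq K(\varphi,\varphi)\leq{\rm Var}_\nu(\varphi)$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|B_c(\varphi,\psi)(x)|&\leq\Big|\int\varphi\,d\nu\Big|\,\Big|\int\psi\,d\nu\Big|+\sqrt{{\rm Var}_\nu(\varphi)\,{\rm Var}_\nu(\psi)}\\
&\leq\|\varphi\|_{L^2(\nu)}\|\psi\|_{L^2(\nu)} .
\end{align*}
This proves the lemma for $n=1$.

For general $n$, put $M_x:=M_{x_1}\otimes\cdots\otimes M_{x_n}$. A tensor product of contractions on Hilbert spaces is a contraction. The operators $\Gamma$ and the point--wise product act coordinate by coordinate on tensor products of functions of one variable. Hence (\ref{rep2}) holds when $\varphi$ and $\psi$ are such tensor products, and by bilinearity it holds in general.
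\end{proof}

Both representations imply the point--wise inequality
\begin{equation}\label{pointwise}
B_c(\varphi,\psi)^2\leq\Gamma(c)(\varphi^2)\cdot\Gamma(c)(\psi^2).
\end{equation}
In (G) this is the Cauchy--Schwarz inequality applied to (\ref{rep}). In (P) it follows from (\ref{rep2}) and (\ref{markov}).

\begin{corollary}\label{key}
With the notation of Lemma \ref{spectral}, for all $t>0$ and $m\geq0$,
\begin{equation}\label{aest}
\|1-u_t^2\|_2\leq2\sqrt{\omega(t)},\qquad
\|(I-\Pi_m)(1-u_t^2)\|_2\leq2e^{-(m+1)t/2}\sqrt{\omega(t)} .
\end{equation}
\end{corollary}

\begin{proof}
Let $c:=e^{-t/2}$ and $b:=B_c(1+f,1-f)$. By (\ref{char}),
\[
1-u_t^2=(1+u_t)(1-u_t)=\Gamma(c)b .
\]
Since $(1\pm f)^2=2(1\pm f)$, inequality (\ref{pointwise}) gives $b^2\leq4(1-u_{t/2}^2)$. We integrate and use $\|u_{t/2}\|_2^2=\int fu_t\,d\mu$ together with (\ref{omega}). The result is $\|b\|_2^2\leq4\omega(t)$. The first estimate follows because $\Gamma(c)$ is a contraction, and the second follows from (\ref{tail}).
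\end{proof}

\begin{observation}
The right--hand sides of {\rm (\ref{aest})} contain $\sqrt{\omega(t)}$, whereas the last term of {\rm (\ref{fkv})} contains $\|f\|_2$. This is what removes the logarithm: the truncation error is already of the correct size before the exponential factor begins to help.
\end{observation}

\section{Jackson inequalities for $L^1$ norms}

We can now prove the main result. We also allow $n=\infty$ in (G) and in (P). In that case $\cP_d$ consists of the functions of finitely many coordinates described in Section 2.

\begin{theorem}\label{main}
{\bf (Dimension--free Jackson inequality in $L^1$)} In settings {\rm (G)} and {\rm (P)}, for every $f\in L^1(\mu)$ and every integer $d\geq0$,
\begin{equation}\label{jackson}
\cE_d(f)\leq3\,\omega\Big(f,\frac4{d+1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The argument has five steps, each headed by its main idea.

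\medskip
\noindent{\bf Step 0.} {\em It is enough to treat simple functions of finitely many variables and, in {\rm (P)}, finite spaces $\Omega_i$.}

\medskip
Both sides of (\ref{jackson}) are continuous on $L^1(\mu)$. Finite linear combinations of indicators of rectangles, each involving finitely many coordinates, are dense in $L^1(\mu)$. So we may assume that $f$ has this form and that $n<\infty$.

In (P) there are then finite partitions of the spaces $\Omega_i$ such that $f$ is constant on products of cells. We replace each $\Omega_i$ by its set of cells of positive measure. This does not change $\omega(f,t)$, and an element of $\cP_d$ on the new space lifts to an element of $\cP_d$ on the old one.

\medskip
\noindent{\bf Step 1.} {\em Pass to level sets, so that $f$ takes only the values $\pm1$.}

\medskip
Let $s_0<\cdots<s_k$ be the values of $f$, and let $g_j$ be the indicator of $\{f\geq s_j\}$. Then
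\[
f=s_0+\sum_{j=1}^k(s_j-s_{j-1})g_j,\qquad
|f(x)-f(y)|=\sum_{j=1}^k(s_j-s_{j-1})|g_j(x)-g_j(y)| .
\]
Therefore
\[
\cE_d(f)\leq\sum_j(s_j-s_{j-1})\cE_d(g_j),\qquad
\omega(f,t)=\sum_j(s_j-s_{j-1})\omega(g_j,t).
\]
It suffices to prove (\ref{jackson}) for each $g_j$, or equivalently for $2g_j-1$.

From now on $f$ takes the values $\pm1$, and we use the notation of Lemma \ref{spectral}. Note that $|u_t|\leq1$. We set
\[
m:=\lfloor d/2\rfloor,\qquad t_0:=\frac2{m+1}\leq\frac4{d+1},\qquad \chi(v):=\frac{3v-v^3}2 .
\]

\medskip
\noindent{\bf Step 2.} {\em Replace $f$ by $\chi(u_{t_0})$.}

\medskip
For $-1\leq v\leq1$,
\[
0\leq1-\chi(v)=\frac12(1-v)^2(2+v)\leq\frac98(1-v).
\]
Since $\chi$ is odd, $|f-\chi(u_{t_0})|=1-\chi(fu_{t_0})$. By (\ref{omega}),
\begin{equation}\label{first}
\|f-\chi(u_{t_0})\|_1\leq\frac98\,\omega(t_0).
\end{equation}

\medskip
\noindent{\bf Step 3.} {\em Write $\chi(u_{t_0})$ as an integral of products of two functions.}

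\medskip
Put $a_t:=1-u_t^2$ and $b_t:=Nu_t$. The map $t\mapsto u_t$ is continuously differentiable from $(0,\infty)$ to $L^2(\mu)$, with derivative $-b_t$. For $v,w\in[-1,1]$,
\[
|\chi(w)-\chi(v)-\chi'(v)(w-v)|\leq\frac32(w-v)^2 .
\]
Hence $t\mapsto\chi(u_t)$ is continuously differentiable with values in $L^1(\mu)$, and its derivative is $-\frac32a_tb_t$.

As $t\to\infty$, $u_t$ converges in $L^2(\mu)$ to the constant $\bar f:=\int f\,d\mu$. Moreover $\|a_t\|_2\leq1$ and $\|b_t\|_2\leq e^{-(t-t_0)}\|b_{t_0}\|_2$ for $t\geq t_0$. Consequently
\begin{equation}\label{telescope}
\chi(u_{t_0})=\chi(\bar f)+\frac32\int_{t_0}^\infty a_tb_t\,dt,
\end{equation}
and the integral converges absolutely in $L^1(\mu)$.

\medskip
\noindent{\bf Step 4.} {\em Truncate the two factors separately in $L^2$.}

\medskip
Define
\begin{equation}\label{Q}
Q:=\chi(\bar f)+\frac32\int_{t_0}^\infty\Pi_ma_t\cdot\Pi_mb_t\,dt .
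\end{equation}
This integral also converges absolutely in $L^1(\mu)$. By (\ref{tail}) the integrand lies in $\cP_{2m}$, which is finite dimensional after Step 0. So $Q\in\cP_{2m}\subset\cP_d$.

We have
\[
a_tb_t-\Pi_ma_t\cdot\Pi_mb_t=\big[(I-\Pi_m)a_t\big]\,b_t+\Pi_ma_t\cdot(I-\Pi_m)b_t .
\]
The Cauchy--Schwarz inequality, (\ref{best}) and (\ref{aest}) give
\[
\|a_tb_t-\Pi_ma_t\cdot\Pi_mb_t\|_1\leq\Big(2\cdot\frac12+2\cdot1\Big)e^{-(m+1)t/2}\,\fr\frac{\omega(t)}t .
\]
Recall that $\omega(t)/t$ is non--increasing and that $(m+1)/2=1/t_0$. Thus
\[
\|\chi(u_{t_0})-Q\|_1\leq\frac92\cdot\frac{\omega(t_0)}{t_0}\int_{t_0}^\infty e^{-t/t_0}\,dt=\frac9{2e}\,\omega(t_0).
\]
Combining this with (\ref{first}), and using that $\omega$ is non--decreasing, we conclude that
\[
\|f-Q\|_1\leq\Big(\frac98+\frac9{2e}\Big)\omega(t_0)\leq3\,\omega\Big(\frac4{d+1}\Big).
\]
\end{proof}

For a Borel set $A\subset\R^n$, let $A_\delta$ be its $\delta$--neighborhood. Its Gaussian surface area is
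\[
S(A):=\liminf_{\delta\to0^+}\frac{\mu(A_\delta\setminus A)}\delta .
\]

\begin{corollary}\label{gauss}
In setting {\rm (G)}, for every $f\in W^{1,1}(\mu)$ and every Borel set $A\subset\R^n$,
\[
\cE_d(f)\leq\frac7{\sqrt{d+1}}\int|\nabla f|\,d\mu,\qquad
\cE_d(1_A)\leq\frac{7\,S(A)}{\sqrt{d+1}} .
\]
In particular, $1_A$ is within $\eps$ in $L^1(\mu)$ of a polynomial of degree at most $49\,S(A)^2/\eps^2$.
\end{corollary}

\begin{proof}
We use the rotation argument of Maurey and Pisier \cite{Pis}; see also \cite{Led}. By density we may assume that $f$ is smooth with compact support. Let $X,Y$ be independent with law $\mu$, and let $Z_\theta:=X\cos\theta+Y\sin\theta$. For each $\theta$, the vectors $Z_\theta$ and $dZ_\theta/d\theta$ are independent with law $\mu$. Since $\theta_0:=\arccos(e^{-t})\leq\sqrt{2t}$,
\[
\omega(f,t)\leq\int_0^{\theta_0}\E\Big|\nabla f(Z_\theta)\cdot\frac{dZ_\theta}{d\theta}\Big|\,d\theta
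\leq2\sqrt{\frac t\pi}\int|\nabla f|\,d\mu .
\]
The first inequality follows from Theorem \ref{main}, because $12/\sqrt\pi<7$.

For the second one we may assume that $S(A)<\infty$, which forces $\mu(\overline A\setminus A)=0$. The functions $f_\delta:=(1-{\rm dist}(\cdot,A)/\delta)_+$ then converge to $1_A$ in $L^1(\mu)$. They satisfy $\int|\nabla f_\delta|\,d\mu\leq\mu(A_\delta\setminus A)/\delta$, and we pass to the limit.
\end{proof}

In setting (P), let $X^{(i)}$ be $X$ with its $i$--th coordinate resampled. The {\em total $L^1$ influence} of $f$ is ${\rm Inf}(f):=\sum_i\E|f(X)-f(X^{(i)})|$. A {\em half--space} is a set of the form $\{x:\sum_iw_i(x_i)\geq\theta\}$, where the $w_i$ are arbitrary measurable functions.

\begin{corollary}\label{product}
In setting {\rm (P)} with $n<\infty$, the following statements hold.
\begin{enumerate}
\item For every $f\in L^1(\mu)$, $\cE_d(f)\leq12\,{\rm Inf}(f)/(d+1)$.
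\item If $A$ is an intersection of $k$ half--spaces, then
\[
\cE_d(1_A)\leq C\sqrt{\frac{\log(2k)}{d+1}},
\]
where $C$ is an absolute constant.
\item On the cube with the uniform measure,
\[
\cE_d(f)\leq\frac{6\pi}{\sqrt{d+1}}\int|\nabla f|\,d\mu,\qquad\text{where }
|\nabla f|^2:=\sum_i\big((I-E_i)f\big)^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we bound $\omega(f,t)$ and apply Theorem \ref{main}. Put $\delta:=1-e^{-t}\leq t$.

1. Pass from $X$ to $X_t$ one coordinate at a time. Every intermediate vector has law $\mu$, so $\omega(f,t)\leq\delta\,{\rm Inf}(f)$.

2. On the uniform cube, flip each sign independently with probability $\delta$. The probability that this changes membership in an intersection of $k$ half--spaces is $O(\sqrt{\delta\log(2k)})$. This is due to Peres \cite{Per} for $k=1$ and to Kane \cite{Kane2} in general.

The passage to product measures is the standard one (compare \cite{BOW}). Take $X^+$ and $X^-$ independent with law $\mu$, take independent uniform signs $\sigma_i$, and put $X_i:=X_i^{\sigma_i}$. Flipping each $\sigma_i$ with probability $\delta$ produces $X_t$. Given $X^+$ and $X^-$, the event $X\in A$ is an intersection of $k$ half--spaces in $\sigma$. Hence $\omega(1_A,t)=O(\sqrt{t\log(2k)})$.

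3. Ben Efraim and Lust-Piquard \cite{BL} proved that $\|g-\int g\,d\mu\|_1\leq\frac\pi2\int|\nabla g|\,d\mu$ for every function $g$ on the uniform cube. Apply this conditionally on the set $J$ of resampled coordinates and on the coordinates outside $J$. With Jensen's inequality, we get
\[
\omega(f,t)\leq\pi\,\E\Big(\sum_{i\in J}\big((I-E_i)f(X)\big)^2\Big)^{1/2}\leq\pi\sqrt\delta\int|\nabla f|\,d\mu .
\]
\end{proof}

Part 1 is sharp up to the constant: on the uniform cube, $f=x_1\cdots x_{d+1}$ has $\cE_d(f)=1$ and ${\rm Inf}(f)=d+1$. Matching lower bounds for half--spaces and polynomial threshold functions are known \cite{DKPZ}. We include a short proof for completeness.

\begin{proposition}\label{lower}
Let $\mu$ be the standard Gaussian measure on $\R$, and let $k,d$ be integers with $1\leq k\leq\sqrt d$. There is a union $A$ of $k$ intervals such that
\[
S(A)\leq k\qquad\text{and}\qquad\cE_d(1_A)\geq\frac k{25\sqrt d}.
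\]
\end{proposition}

\begin{proof}
Let $\xi:=10\sqrt d$, $F(x):=\sin(\xi x)$ and
\[
A:=\bigcup_{j=0}^{k-1}\big[2j\pi/\xi,\,(2j+1)\pi/\xi\big]\subset[0,1].
\]
Then $S(A)\leq2k/\sqrt{2\pi}\leq k$. The Gaussian density exceeds $0.24$ on $[0,1]$, so $\int_AF\,d\mu\geq0.048\,k/\sqrt d$. The Hermite expansion of $e^{i\xi x}$ gives
\[
\|\Pi_dF\|_2^2\leq e^{-\xi^2}\sum_{j\leq d}\frac{\xi^{2j}}{j!}\leq2^de^{-\xi^2/2}.
\]
Let $Q\in\cP_d$. If $\|Q\|_1>2$, then $\|1_A-Q\|_1\geq1$. Otherwise (\ref{hyper}) gives
\[
\Big|\int FQ\,d\mu\Big|\leq2\cdot3^d\,2^{d/2}e^{-25d}\leq e^{-22d}.
\]
Since $|F|\leq1$, we obtain $\|1_A-Q\|_1\geq0.048\,k/\sqrt d-e^{-22d}\geq k/(25\sqrt d)$.
\end{proof}

Thus the order $S^2/\eps^2$ in Corollary \ref{gauss} cannot be lowered. Moreover, $1_A$ is a signed sum of $2k$ indicators of half--lines, so one of these has $\cE_d\geq1/(50\sqrt d)$. The order $1/\eps^2$ for half--spaces in Corollary \ref{product} is therefore optimal as well.

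\medskip
{\bf Comments:}

\begin{itemize}

\item For $n=1$, the first inequality of Corollary \ref{gauss} is Freud's inequality (\ref{freud}) with $p=1$. This already covers a single Gaussian half--space.

\item A polynomial threshold function of degree $k$ has $S(A)\leq k/\sqrt{2\pi}$ \cite{Kane1}. The set in Proposition \ref{lower} is a polynomial threshold function of degree $2k$. So for small $\eps$, the $L^1$ approximation degree of this class in Gaussian space is of exact order $k^2/\eps^2$. For convex sets, $S(A)\leq4n^{1/4}$ \cite{Ball}, and we get degree $O(\sqrt n/\eps^2)$.

\item The $a$--self--bounding functions $f:\{-1,1\}^n\to[0,1]$ studied in \cite{FKV} satisfy ${\rm Inf}(f)\leq a$. Corollary \ref{product} gives degree $12a/\eps$ for them, in place of $O((a/\eps)\log(1/\eps))$.

\item With the regression algorithm of \cite{KKMS}, each of these degree bounds removes the factor $\log(1/\eps)$ from the exponent of the running time of agnostic learning. For example, sets of Gaussian surface area at most $S$ are learned in time polynomial in $n^{S^2/\eps^2}$ and $1/\eps$.

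\item The polynomial (\ref{Q}) is not linear in $f$, and no linear method, such as the one behind (\ref{fkv}), can prove Theorem \ref{main}. Suppose that on the uniform cube a linear map $\Lambda$ into $\cP_d$ satisfies
\[
\|f-\Lambda f\|_1\leq C\,\omega\big(f,4/(d+1)\big)
\]
for all $f$, where $C>0$ and $d+1\geq8C$. Averaging over translations, we may assume that $\Lambda$ is the convolution with some $K\in\cP_d$. Since $\omega(f,t)\leq2\|f\|_1$, we have $\|K\|_1\leq1+2C$. Testing on $f=x_i$ shows that the coefficient of $x_i$ in $K$ has modulus at least $1/2$. Then (\ref{hyper}) gives $\sqrt n/2\leq3^d(1+2C)$, which fails for large $n$.

\item Several ingredients of the proof are classical. The cubic $\chi$ is the majority--of--three amplification polynomial. Formula (\ref{telescope}) is the telescoping device of paradifferential calculus. Writing an $L^1$ function through products of $L^2$ functions is familiar from Hardy spaces. The additivity of the degree under products was used in \cite{Kos} to carry $L^2$ estimates to even exponents.

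\item A product of two truncated factors is controlled only in $L^1$. We therefore make no claim about the exponents $1<p<2$, or about the conjecture of Mendel and Naor itself. We also do not claim that the constant $3$ is the best possible.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, The reverse isoperimetric problem for Gaussian measure, {\em Discrete Comput. Geom.} {\bf 10} (1993).

\bibitem{BL} L. Ben Efraim and F. Lust-Piquard, Poincar\'e type inequalities on the discrete cube and in the CAR algebra, {\em Probab. Theory Related Fields} {\bf 141} (2008).

\bibitem{BOW} E. Blais, R. O'Donnell and K. Wimmer, Polynomial regression under arbitrary product distributions, {\em Mach. Learn.} {\bf 80} (2010).

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang, Sharp Gaussian divergence and Bernstein--Markov inequalities, arXiv:2609.32851 (2026).

\bibitem{DLS} P. Da Pelo, A. Lanconelli and A. I. Stan, A sharp interpolation between the H\"older and Gaussian Young inequalities, arXiv preprint (2015).

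\bibitem{DKPZ} I. Diakonikolas, D. M. Kane, T. Pittas and N. Zarifis, The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model, {\em Proc. COLT} (2021).

\bibitem{EI} A. Eskenazis and P. Ivanisvili, Sharp growth of the Ornstein--Uhlenbeck operator on Gaussian tail spaces, arXiv:2011.01359.

\bibitem{FKV} V. Feldman, P. Kothari and J. Vondr\'ak, Tight bounds on $\ell_1$ approximation and learning of self-bounding functions, {\em Theoret. Comput. Sci.} {\bf 808} (2020).

\bibitem{Fr} G. Freud, On Markov--Bernstein-type inequalities and their applications, {\em J. Approx. Theory} {\bf 19} (1977).

\bibitem{Jac} D. Jackson, On approximation by trigonometric sums and polynomials, {\em Trans. Amer. Math. Soc.} {\bf 13} (1912).

\bibitem{KKMS} A. T. Kalai, A. R. Klivans, Y. Mansour and R. A. Servedio, Agnostically learning halfspaces, {\em SIAM J. Comput.} {\bf 37} (2008).

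\bibitem{Kane1} D. M. Kane, The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions, {\em Comput. Complexity} {\bf 20} (2011).

\bibitem{Kane2} D. M. Kane, The average sensitivity of an intersection of half spaces, {\em Proc. STOC} (2014).

\bibitem{KOS} A. R. Klivans, R. O'Donnell and R. A. Servedio, Learning geometric concepts via Gaussian surface area, {\em Proc. FOCS} (2008).

\bibitem{Kos} E. Kosov, Dimension-free Markov--Bernstein inequalities for product measures, arXiv:2606.13575 (2026).

\bibitem{Led} M. Ledoux, Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space, {\em Bull. Sci. Math.} {\bf 118} (1994).

\bibitem{MN} M. Mendel and A. Naor, Nonlinear spectral calculus and super-expanders, {\em Publ. Math. IH\'ES} {\bf 119} (2014).

\bibitem{OD} R. O'Donnell, {\em Analysis of Boolean Functions}, Cambridge University Press, 2014.

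\bibitem{Per} Y. Peres, Noise stability of weighted majority, arXiv preprint (2004).

\bibitem{PSW} L. Pesenti, L. Slot and M. Wiedmer, Agnostic learning in (almost) optimal time via Gaussian surface area, arXiv preprint (2026).

\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in {\em Probability and Analysis}, Lecture Notes in Math. {\bf 1206}, Springer, 1986.

\end{thebibliography}

\end{document}
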